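# A short proof of Hernández's formula for the F-pure threshold of a diagonal hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Hernández's formula for the F-pure threshold of $u_1x_1^{d_1}+\dots+u_nx_n^{d_n}$ from a one-step recurrence, whose proof rests on the identity $N!=N\,(N-1)!$. The argument covers all primes and all exponents. It uses neither Lucas's theorem nor a digit-by-digit construction of monomials. The recurrence also gives the first test ideal in every characteristic, and Hernández's jumping numbers of Fermat hypersurfaces.

## 1. Introduction

Let $K$ be a perfect field of characteristic $p>0$, let $R=K[x_1,\dots,x_n]$, and let $\mathfrak m=(x_1,\dots,x_n)$. Throughout,
$$f=y_1+\dots+y_n,\qquad y_i=u_ix_i^{d_i},\qquad u_i\in K^*,\quad d_i\ge1 .$$
For $q=p^e$, the ideal $I^{[q]}$ is generated by the $q$-th powers of the elements of $I$. Put
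$$\mu_e=\min\{N: f^N\in\mathfrak m^{[p^e]}\},\qquad \operatorname{fpt}(f)=\lim_{e\to\infty}\mu_e/p^e .$$
This limit is the *F-pure threshold* of $f$ at $\mathfrak m$. Its standard equivalence with the definition by test ideals is recalled in (4) below.

Write each $1/d_i$ in its non-terminating base $p$ expansion. Let $\langle 1/d_i\rangle_e$ be the truncation after $e$ digits, with $\langle1/d_i\rangle_0=0$. Let $\sigma_e$ be the sum of the $e$-th digits of $1/d_1,\dots,1/d_n$, and put
$$L=\sup\{\ell\ge0:\ \sigma_e\le p-1\text{ for }1\le e\le \ell\}.$$

**Theorem 1** (Hernández [H1, Theorem 3.1]).
$$\operatorname{fpt}(f)=\begin{cases}\sum_i 1/d_i&\text{if }L=\infty,\\[2pt] \sum_i\langle 1/d_i\rangle_L+p^{-L}&\text{if }L<\infty.\end{cases}$$

### Previous proofs

The upper bound is the pigeonhole principle, so the work lies in the lower bound.

* For $L=\infty$, Hernández uses the Lucas–Dickson theorem on multinomial coefficients modulo $p$. For $L<\infty$, he imports the bound from the main theorem of [H2], on splitting polytopes.
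* The most direct earlier argument I know is that of González Villa, Jaramillo-Velez and Núñez-Betancourt [GJN, §3], who treat sums of two polynomials in disjoint variables. For $L<\infty$, they build an exponent vector by splitting $p-1$ at the first carry and appending a string of digits $p-1$ to one coordinate. They then apply Lucas's theorem. The case $L=\infty$ is a separate argument.
* Hernández, Teixeira and Witt [HTW] extend the results of [H1] to higher test ideals and jumping numbers, using their theory of generalized Frobenius powers.

### What is new

The contribution is a proof of Theorem 1 through the recurrence in Proposition 2. No exponent vector is built from digits, and no criterion for the vanishing of multinomial coefficients is needed. The algebraic part of the proof never mentions digits or $L$. They enter only at the end, to locate the infimum of an explicit sequence. The whole proof is Section 2, and it cites nothing.

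Two ideas have precedents. Differentiating $f^{\mu_e}$ when $p\nmid\mu_e$ is a device used by Bhatt and Singh [BS, Lemmas 3.3 and 3.4], who combine it with degree estimates for the Jacobian ideal of an isolated singularity. Here we differentiate, in effect, with respect to $y_i$ instead of $x_i$. This needs no estimates, works when $p\mid d_i$, and gives an exact answer. Also, for $n=2$, the resulting minimum formula for $\mu_e$ is an instance of a known formula for the Hopf–Stiefel function; see Plagne [P] and Eliahou–Kervaire [EK].

Sections 3 and 4 deduce the other results of [H1] from the same recurrence. One case of [H1, Theorem 3.3] needs a correction, which we supply. All references to statements in [H1] are to the 2011 arXiv version.

## 2. The proof

For $e\ge0$, let $a_i(e)$ be the largest integer strictly less than $p^e/d_i$, and put
$$s_e=\sum_i a_i(e),\qquad c_e=\frac{s_e+1}{p^e}.$$
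For $k\in\mathbb N^n$, write $|k|=\sum k_i$. Vectors are compared coordinatewise, and $\varepsilon_i$ is the $i$-th unit vector. Multinomial coefficients are read in $K$.

**Proposition 2.** *For every $e\ge1$,*
$$\mu_e=\min\{\,p\mu_{e-1},\ s_e+1\,\}.$$
*Consequently $\mu_e/p^e=\min\{c_0,\dots,c_e\}$ and $\operatorname{fpt}(f)=\inf_{e\ge0}c_e$.*

*Proof.* Let $a=(a_1(e),\dots,a_n(e))$. In the expansion $f^N=\sum_{|k|=N}\binom Nk y^k$, distinct $k$ give distinct monomials, and $y^k\notin\mathfrak m^{[p^e]}$ exactly when $k\le a$. Hence
$$N<\mu_e\iff \binom Nk\ne0\ \text{ for some }k\le a\text{ with }|k|=N. \tag{1}$$
In particular, $\mu_e\le s_e+1$.

The monomials of a $p$-th power $g^p$ are the $p$-th powers of the monomials of $g$. So $f^{pM}\in\mathfrak m^{[p^e]}$ if and only if $f^M\in\mathfrak m^{[p^{e-1}]}$. That is,
$$p\mu_{e-1}\text{ is the least multiple of $p$ that is at least }\mu_e. \tag{2}$$

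Suppose that $N=\mu_e$ is smaller than both $p\mu_{e-1}$ and $s_e+1$. Then $p\nmid N$ by (2). By (1), there is $k\le a$ with $|k|=N-1$ and $\binom{N-1}{k}\neq0$. Since $|k|<s_e=|a|$, we have $k+\varepsilon_i\le a$ for some $i$. But
$$(k_i+1)\binom{N}{k+\varepsilon_i}=N\binom{N-1}{k}\neq0, \tag{3}$$
so (1) gives $N<\mu_e$, a contradiction.

This proves the recurrence. The last sentence follows by dividing by $p^e$, since $\mu_0=c_0=1$. ∎

*Proof of Theorem 1.* The tail of a non-terminating expansion after $e$ digits lies in $(0,p^{-e}]$. Thus $a_i(e)=p^e\langle1/d_i\rangle_e$, and
$$c_e=\sum_i\langle 1/d_i\rangle_e+\frac1{p^{e}},\qquad c_e-c_{e-1}=\frac{\sigma_e-(p-1)}{p^e}.$$
So $c_e$ is non-increasing for $e\le L$. If $L=\infty$, its infimum is its limit $\sum_i1/d_i$. If $L<\infty$, then $\sigma_{L+1}\ge p$, and for every $e>L$,
$$c_e>\sum_i\langle1/d_i\rangle_L+\frac{\sigma_{L+1}}{p^{L+1}}\ge c_L .$$
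The infimum is then $c_L$. Proposition 2 finishes the proof. ∎

## 3. The first test ideal

We recall the general facts on test ideals from [BMS, §2]. For $q=p^e$, write $g\in R$ uniquely as $g=\sum_\alpha g_\alpha^{\,q}x^\alpha$ with $0\le\alpha_i<q$. The ideal $g^{[1/q]}$ generated by the $g_\alpha$ is the smallest ideal $J$ with $g\in J^{[q]}$. Its generators are thus found by grouping the terms of $g$ according to their exponent vectors modulo $q$.

The *test ideal* $\tau(f^t)$ is the common value of $(f^{\lceil tq\rceil})^{[1/q]}$ for all large $q$. It is non-increasing in $t$, and it is right-constant: $\tau(f^t)=\tau(f^{t+\delta})$ for small $\delta>0$. The values of $t$ at which it changes are the *F-jumping numbers*. Since $(g^p)^{[1/pq]}=g^{[1/q]}$, we have $\tau(f^{N/q})=(f^N)^{[1/q]}$.

Write $c=\operatorname{fpt}(f)$. The containment $\tau(f^t)\subseteq\mathfrak m$ means that $\lceil tp^e\rceil\ge\mu_e$ for all large $e$. This fails for $t<c$ and holds for $t>c$. By right-constancy,
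$$\tau(f^t)\subseteq\mathfrak m\iff t\ge c. \tag{4}$$

For $q=p^e$, define $h_q\in R$ by $h_q^{\,q}=\sum_{i:\,q\mid d_i}y_i$, and put
$$J_q=(h_q)+\big(x_i^{\max\{1,\lfloor d_i/q\rfloor\}}:\ q\nmid d_i\big).$$
Thus $J_1=(f)$, and $J_q=\mathfrak m$ for $q>\max_i d_i$. The next theorem should be compared with [H1, Theorem 3.3] and with the first-test-ideal formula of [GJN].

**Theorem 3.** *If the infimum $c=\inf c_e$ is attained, and $e$ is the first index attaining it, then $\tau(f^c)=J_{p^e}$. Otherwise $\tau(f^c)=\mathfrak m$.*

*Proof.* Call $e$ a *record* if $c_e<c_j$ for all $j<e$. It suffices to show that $\tau(f^{c_e})=J_{p^e}$ for every record $e$. Indeed, the first index attaining the infimum is a record. If the infimum is not attained, then $c_e$ decreases to $c$ along infinitely many records, and right-constancy applies.

For $e=0$, both ideals are $(f)$. Let $e\ge1$ be a record, and put $q=p^e$, $a_i=a_i(e)$ and $N=|a|+1$. We must show that $(f^N)^{[1/q]}=J_q$.

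Proposition 2 gives $N=\mu_e<p\mu_{e-1}$. So $p\nmid N$ by (2), and $\binom{N-1}{a}\ne0$ by (1). As in (3),
$$(a_i+1)\binom N{a+\varepsilon_i}=\gamma\quad\text{for all }i,\qquad\text{where }\gamma=N\binom{N-1}a\ne0. \tag{5}$$

For each $i$ with $q\nmid d_i$, write $d_i(a_i+1)=m_iq+\rho_i$ with $0\le\rho_i<q$. We claim that
$$m_i=\max\{1,\lfloor d_i/q\rfloor\},\qquad 0<\rho_i<d_i .$$
If $d_i>q$, this is clear because $a_i=0$. If $d_i<q$, then $q\le d_i(a_i+1)<q+d_i$, so $m_i=1$ and $\rho_i<d_i$. Also $\rho_i\neq0$, since otherwise $p$ would divide $a_i+1=q/d_i$, contrary to (5).

Now $f=h_q^{\,q}+\sum_{q\nmid d_i}y_i$, and $a_i=0$ whenever $q\mid d_i$. The pigeonhole principle gives
$$f^N\in(h_q^{\,q})+(y_i^{a_i+1}:q\nmid d_i)\subseteq J_q^{[q]}.$$
Hence $(f^N)^{[1/q]}\subseteq J_q$.

For the reverse inclusion, group the terms $\binom Nk y^k$ of $f^N$ by exponent vector modulo $q$. We use two observations.

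* For any $j$, the congruence $d_jk_j\equiv d_ja_j \pmod q$ forces $k_j\ge a_j$, because $d_ja_j<q$.
* If $q\nmid d_i$, the congruence $d_ik_i\equiv\rho_i\pmod q$ forces $k_i\ge a_i+1$. Otherwise $d_ik_i<q$, so $d_ik_i=\rho_i$, although $0<\rho_i<d_i$.

Recall that $|k|=|a|+1$. For $q\nmid d_i$, the term with $k=a+\varepsilon_i$ is therefore alone in its class. It is nonzero by (5), so it contributes the generator $x_i^{m_i}$.

Likewise, the class of $(d_1a_1,\dots,d_na_n)$ consists of the terms with $k=a+\varepsilon_j$ and $q\mid d_j$. These $j$ have $a_j=0$, so by (5) the terms sum to $\gamma\,y^ah_q^{\,q}$. This contributes $h_q$. ∎

In particular:

* $\tau(f^c)=(f)$ if $c=1$;
* $\tau(f^c)=\mathfrak m$ if $c<1$ and $p>\max_i d_i$;
* $\tau(f^c)=\mathfrak m$ if $c\notin\mathbb Z[1/p]$.

This includes the first and third cases of [H1, Theorem 3.3]. The second case asserts that $\tau(f^c)=\mathfrak m$ whenever $c=\sum1/d_i<1$. That holds when the sum is not in $\mathbb Z[1/p]$, for instance when $p\nmid d_1\cdots d_n$, but it fails in general.

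For a counterexample, take $p=2$ and $f=x_1^3+x_2^6$. The binary expansions $1/3=0.010101\ldots$ and $1/6=0.001010\ldots$ add without carrying, so $c=1/3+1/6=1/2$. Yet $f=x_1^2\cdot x_1+(x_2^3)^2$, so
$$\tau(f^{1/2})=f^{[1/2]}=(x_1,x_2^3)\neq\mathfrak m .$$
Theorem 3 gives the correct ideal in all cases.

## 4. Fermat hypersurfaces

Now let $n=d$ and $d_1=\dots=d_n=d$, and again write $c=\operatorname{fpt}(f)$. The following contains [H1, Corollary 3.5 and Theorem 3.6].

**Theorem 4.**

1. *If $p^\ell\le d<p^{\ell+1}$ with $\ell\ge1$, then $c=p^{-\ell}$.*
2. *If $p=dw+r$ with $w\ge1$ and $1\le r<d$, then $c=1-(r-1)/p$.*
3. *In the setting of part 2, suppose that $r\ge2$, and put $\lambda=\big((d+1)w+\lceil 2r/d\rceil\big)/p$. The two smallest positive F-jumping numbers are $c<\min\{1,\lambda\}$. Moreover, $\lambda\le1$ if and only if $p\le r(d-1)$.*

*Proof.* With $q=p^e$, we have $c_e=\big(d\lfloor (q-1)/d\rfloor+1\big)/q$.

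*Part 1.* For $e\le\ell$, we have $c_e=p^{-e}$. For $e>\ell$, we have $c_e>1/2$, because $\lfloor z\rfloor>z/2$ for $z\ge1$. So the infimum is $p^{-\ell}$.

*Part 2.* If $r=1$, every $c_e$ equals $1$. If $r\ge2$, then $c_1=1-(r-1)/p\le1-1/p$, while $c_e\ge1-(d-1)/q>1-1/p$ for $e\ge2$.

*Part 3.* For $t<1$, the ideal $\tau(f^t)$ is monomial. Indeed, $N=\lceil tq\rceil<q$ for large $q$. Since $p\nmid d$, the exponent vectors $dk$ with $|k|=N$ are then distinct modulo $q$.

A monomial ideal contains $x_1$ exactly when it is not contained in $I=(x_1^2,x_2,\dots,x_d)$. Since $f\in I$, the proofs of Proposition 2 and of (4) apply verbatim with $I$ in place of $\mathfrak m$, once $a_1(e)$ is taken to be the largest integer strictly less than $2p^e/d$. Denote the resulting sequence by $c_e'$. Then
$$c_0'=1,\qquad c_1'=\frac{(d-1)w+\lceil 2p/d\rceil}{p}=\lambda .$$
For $e\ge2$, we have $q>d^2$, so $qc_e'\ge (d+1)q/d-d+1>q$. Hence
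$$\tau(f^t)\subseteq I\iff t\ge\min\{1,\lambda\}.$$

The same argument applies to each variable. Thus $\tau(f^t)\supseteq\mathfrak m$ exactly when $t<\min\{1,\lambda\}$. Also $c=(dw+1)/p<\min\{1,\lambda\}$. By (4), $\tau(f^t)$ equals $R$ for $t<c$, equals $\mathfrak m$ for $c\le t<\min\{1,\lambda\}$, and is strictly smaller at $\min\{1,\lambda\}$.

Finally, $\lambda\le1$ means $\lceil2r/d\rceil\le r-w$. This is equivalent to $2r\le d(r-w)$, that is, to $p\le r(d-1)$. ∎
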